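\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}

\title{On the Degrees of Freedom Region of $K$-User MIMO Interference Channels with Limited Receiver Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the degrees of freedom (DoF) region of the $K$-user MIMO interference channel in which each receiver broadcasts to the others over a backhaul link of limited capacity. The result holds for any number of users, any numbers of antennas, any link capacities and almost all constant channel matrices. The region is a polytope, and one round of cooperation achieves it. For channels with $M$ antennas per transmitter and $N$ per receiver, we also treat a hub with limited links in both directions, and pairwise links under a total budget. For the hub, the sum DoF is found in closed form when $K\ge (M+N)^2/(MN)$. For pairwise links, it is found exactly when $M+N$ divides $KM$, and to within $2N$ for every $K$. Centralized processing, which is known to be optimal for $M=N$ and even $K$, turns out to waste a constant fraction of the backhaul whenever $M\ne N$.
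\end{abstract}

\section{Introduction}

The backhaul that connects base stations is a natural resource to spend against interference. With unlimited backhaul the receivers act as one antenna array, and with none they form an interference channel (IC). Practical networks lie between these extremes. The basic questions are which rates a given amount of backhaul buys, and what should be sent over it.

For two users these questions are well understood at high signal-to-noise ratio (SNR). Wang and Tse \cite{WT} found the capacity region of the single-antenna IC with rate-limited links between the receivers to within two bits. Ashraphijuo, Aggarwal and Wang \cite{AAW} extended this to multiple-input multiple-output (MIMO) channels and studied the resulting degrees of freedom (DoF).

A third user brings in interference alignment \cite{CJ,MGMK}, which is intricate for MIMO channels even without backhaul \cite{GMK,WGJ,WSJ}. With backhaul, Ntranos, Maddah-Ali and Caire \cite{NMC} showed that three single-antenna users can reach full DoF with one backhaul symbol per receiver. Kananian, Maddah-Ali and Khalaj \cite{KMK} found the tradeoff between the sum DoF and the total backhaul load when all nodes have the same number of antennas, exactly for even $K$ and approximately for odd $K$. Their scheme time-shares between alignment and centralized processing, and their converse splits the users into two groups. To our knowledge, for $K\ge3$ neither the DoF region nor the tradeoff for unequal antenna numbers has been determined.

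In this paper, we find the whole DoF region when each receiver broadcasts to the others at a limited rate. The number of users, the antenna numbers and the backhaul capacities are arbitrary. For $K=2$ this is the model of \cite{WT,AAW}. For larger $K$, two-group bounds and centralized processing both fall short, and we replace each of them.

The outer bound conditions on everything that the receivers have said, and then applies a Brascamp--Lieb inequality to the transmitted signals. This produces cut bounds in which a receiver may lie fractionally on both sides of the cut. The inequality is a regularized entropic form of known results \cite{BCCT,CC,Mal,AJN}, and we claim no novelty for it. Related passages from subspace dimensions to entropies appear in recent work on distributed linear computation \cite{Sun}.

In the inner bound, the transmitters send more than alignment can accommodate. Each receiver quantizes its observation modulo the aligned part, so the backhaul carries only the excess. The constellations come from real interference alignment \cite{MGMK}, with random scalings in the spirit of the projection arguments of \cite{WSV}. The quantizer comes from Ruzsa's covering argument \cite{Ruz} and plays the role of a syndrome \cite{KM}. Alignment has also been used to shorten a noiseless broadcast in \cite{YJ}.

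For symmetric channels, the same scheme settles two other architectures in closed form, under conditions on $K$ stated below. In particular, with pairwise links and $M+N$ dividing $KM$, the least total load that gives full DoF is
\[
(K-1)\,\min(M,N)\Big(1+\frac{\min(M,N)}{\max(M,N)}\Big).
\]
Centralized processing uses $2(K-1)\min(M,N)$, which is larger by a factor of up to two.

Section II describes the model. Section III gives the DoF region, and Section IV gives the closed forms for symmetric channels. Section V concludes. The proofs are in Appendices A--D.

\section{Channel Model and Preliminaries}

There are $K\ge2$ users. Transmitter $k$ has $M_k\ge1$ antennas, and receiver $k$ has $N_k\ge1$ antennas. We write $M_\Sigma=\sum_kM_k$, and $N_S=\sum_{k\in S}N_k$ for a set $S$ of receivers. In each channel use, receiver $k$ observes
\begin{equation}
Y_k=\sqrt\rho\,\sum_{i=1}^K H_{ik}X_i+Z_k,
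\end{equation}
where $\rho$ is the SNR, $H_{ik}\in\C^{N_k\times M_i}$, and the noises $Z_k\sim\mathsf{CN}(0,I)$ are independent across receivers and time. The matrices are constant and known to all nodes. We assume throughout that they are \emph{generic}, meaning that their entries are jointly algebraically independent over $\Q$. This holds for almost all channels.

Transmitter $k$ maps a uniform message of rate $R_k$ to a codeword of length $n$ and energy at most $n$. The messages are independent, and receiver $k$ wants message $k$. Logarithms are natural.

The receivers cooperate in a fixed, finite sequence of rounds. In each round a specified node sends a symbol from a finite alphabet, as a function of all that it has observed. The cost of the round is the logarithm of the alphabet size. We allow the rounds to take place after the whole block has been received. This includes causal cooperation, because the transmitters get no feedback. We consider three architectures.
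\begin{itemize}
\item \emph{Broadcast.} Every symbol is heard by all receivers. Receiver $k$ may spend $n\beta_k\log\rho$. Equivalently, it has an uplink of this capacity to a hub whose downlinks are unlimited.
\item \emph{Hub.} The receivers communicate only with a hub that has no antennas. Each uplink carries $n\beta\log\rho$, and each downlink carries $n\gamma\log\rho$.
\item \emph{Pairwise links.} Every symbol goes from one receiver to one other receiver. The total cost is at most $nB\log\rho$.
\end{itemize}
A rate tuple is achievable if the error probability can be made to vanish as $n\to\infty$. The DoF region is the set of $d=(d_1,\dots,d_K)$ for which there are achievable tuples with $R_k(\rho)/\log\rho\to d_k$ as $\rho\to\infty$. The sum DoF $d_\Sigma$ is the largest value of $\sum_kd_k$ in the region.

For $x=(x_1,\dots,x_K)\in\C^{M_\Sigma}$, define the linear maps
\begin{equation}
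\pi_kx=x_k,\qquad H_kx=\sum_iH_{ik}x_i,\qquad \xi_kx=(\pi_kx,\,H_kx).
\end{equation}
Thus $\xi_kx$ is what receiver $k$ knows once it has decoded. We write $\xi_S=(\xi_k)_{k\in S}$.

The \emph{signature} of a subspace $T\subseteq\C^{M_\Sigma}$ is the integer vector $(t,v,w)$ given by
\begin{equation}
t=\dim T,\qquad v_k=\dim\pi_kT,\qquad w_k=\dim\xi_kT .
\end{equation}
Let $\mathcal P$ be the convex hull of the finitely many signatures. Any two generic channels of the same size are related by a field automorphism of $\C$, so $\mathcal P$ depends only on the antenna numbers. For $\nu,p\in\mathbb R_+^K$, put
\begin{equation}\label{mu}
\mu(\nu,p)=\max_{(t,v,w)\in\mathcal P}\Big(t-\sum_k\nu_kv_k-\sum_kp_kw_k\Big).
\end{equation}

\section{Inner and Outer Bounds on the DoF Region}

This section treats the broadcast architecture. Let $\mathcal R_o$ be the set of $d$ with $0\le d_k\le M_k$ for all $k$ and
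\begin{equation}\label{outer}
\sum_k(1-\nu_k)d_k\le\mu(\nu,p)+\sum_kp_kN_k+\sum_k(1-p_k)^+\beta_k
\qquad\text{for all }\nu,p\in\mathbb R_+^K .
\end{equation}
Let $\mathcal R_i$ be the set of $d$ for which there are $(t,v,w)\in\mathcal P$ and numbers $0\le c_k\le\beta_k$ such that
\begin{align}
v_k\le d_k&\le M_k &&\text{for all }k,\label{in1}\\
w_k+c_k&\le N_k &&\text{for all }k,\label{in2}\\
\sum_kd_k&\le t+\sum_kc_k.\label{in3}
\end{align}

\begin{theorem}\label{main}
For all $K$, all antenna numbers, all $\beta_1,\dots,\beta_K\ge0$ and all generic channels, the DoF region with broadcast cooperation equals $\mathcal R_o=\mathcal R_i$. It is achieved by a protocol in which each receiver speaks once, using only its own observation.
\end{theorem}

The conditions have a simple reading. The subspace $T$ describes the uncertainty about the inputs that remains after the broadcasts, and $c_k$ is the information supplied by receiver $k$. By \eqref{in3}, the broadcasts account for all the rest. By \eqref{in2}, what receiver $k$ supplies and what it must still resolve fit together in its $N_k$ antennas.

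\textbf{Outer Bound:} Appendix A shows that the DoF region lies in $\mathcal R_o$ and that $\mathcal R_o\subseteq\mathcal R_i$. The key point is that, for any interactive protocol, the information about the inputs contributed by receiver $k$ is subtracted from what its own observation can still reveal. The Brascamp--Lieb inequality then bounds the remaining uncertainty by a weighted sum of these local quantities.

\textbf{Inner Bound:} Appendix B shows that $\mathcal R_i$ is achievable. The scheme has two parts.

\noindent 1) Transmission scheme: Each input is a superposition of about $\log\rho$ layers, with scalar weights shared by all transmitters. Each layer is assigned a subspace $T$, in proportions that realize the point $(t,v,w)$. Its alphabet is chosen so that the components of the inputs along $T$ occupy only about $\dim\xi_kT$ symbols at receiver $k$.

\noindent 2) Cooperation protocol: Receiver $k$ quantizes its observation. The quantization cell is a sparse set of dimension $N_k-c_k$ shaped like the aligned signal, so the index has rate about $c_k\log\rho$. The indices together reveal the inputs modulo $T$. Each receiver then resolves the aligned part from its own antennas.

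\emph{Example 1.} Let $M_k=1$ and $N_k=2$. Mix $T=\C^K$ and $T=\{0\}$ with equal weights. Then $t=K/2$, $v_k=1/2$ and $w_k\le3/2$. Hence $\beta_k=1/2$ gives $d_k=1$ for every user, although the broadcasts carry only half as much information as the messages.

\emph{Example 2.} Let $K=3$, with single antennas and $\beta_k=\beta\le1$. The kernels of $\xi_1,\xi_2,\xi_3$ are independent lines, so $\sum_k\dim\xi_kT\ge2\dim T$ for every $T$. Taking $\nu=0$ and $p_k=1/2$ in \eqref{outer} bounds the DoF per user by $(1+\beta)/2$. A mixture of $\C^3$ and $\{0\}$ attains this value. The usual two-group bounds give only $\min\{\frac12+\beta,\frac{2+\beta}3\}$, which is larger for $0<\beta<1$.

\emph{Remark 1 (computing the region).} The conditions $\dim\pi_kT\le v_k$ and $\dim\xi_kT\le w_k$ are Schubert conditions with respect to the flags $\ker\xi_k\subseteq\ker\pi_k$, which are in general position. They can be met exactly when a product of $K$ Schubert classes is nonzero, and this is decided by the Littlewood--Richardson rule \cite{Ful}. The region is then a linear program. The proofs do not use this remark.

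\emph{Remark 2 (cellular uplinks).} The numbers of transmitters and receivers may differ, and receiver $k$ may want any set $\mathcal W_k$ of messages, provided that every message is wanted somewhere. Put $\xi_k=((\pi_i)_{i\in\mathcal W_k},H_k)$. Theorem \ref{main} and its proof then hold as written, with $d,v,\nu$ indexed by transmitters and $c,w,p$ by receivers.

\emph{Remark 3 (two users).} The last two constraints of \cite[Theorem 2]{AAW} need a correction. For $M_k=3$, $N_k=2$ and $\beta_k=1$, they require $2d_1+d_2\le6$. However, $T=\ker H_{12}\oplus\ker H_{21}$ and $c=(1,1)$ show that $(3,1)\in\mathcal R_i$. The underlying finite-SNR bound in \cite{AAW} has pre-log $7$ here. A term $(M_2-N_1)^+$ was dropped in taking its limit.

\section{DoF--Backhaul Tradeoffs for Symmetric Channels}

In this section $M_k=M$ and $N_k=N$ for all $k$. We write
\[
d_0=\frac{MN}{M+N}
\]
for the DoF per user that alignment is known to achieve without cooperation \cite{GMK}.

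\subsection{Cooperation through a Hub}

\begin{theorem}\label{hub}
With uplinks $\beta$ and downlinks $\gamma$,
\begin{equation}\label{hubeq}
\frac{d_\Sigma}{K}\ \ge\ \min\Big\{M,\ N,\ d_0+\frac{N\beta}{M+N},\ d_0+\frac{M\gamma}{M+N}\Big\},
\end{equation}
and the right side is achieved by all users simultaneously. Equality holds if $K\ge(M+N)^2/(MN)$, and also if $M+N$ divides $KM$.
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

Under either condition, the full DoF $\min(M,N)$ per user require exactly
\begin{equation}\label{corner}
(\beta_1^*,\gamma_1^*)=
\begin{cases}
(M^2/N,\ M),& M\le N,\\
(N,\ N^2/M),& M\ge N.
\end{cases}
\end{equation}
Thus spare receive antennas reduce the uplink load, and spare transmit antennas reduce the downlink load.

\subsection{Cooperation over Pairwise Links}

\begin{theorem}\label{mesh}
Let
\begin{equation}
D(B)=K\min\Big\{M,\ N,\ d_0+\frac{MN}{(M+N)^2}\cdot\frac{B}{K-1}\Big\}.
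\end{equation}
With total load $B$, we have $D(B)\le d_\Sigma\le D(B)+2N$ for every $K$. If $M+N$ divides $KM$, then $d_\Sigma=D(B)$.
\end{theorem}
\begin{proof}
See Appendix D.
\end{proof}

For $M=N$, the divisibility condition says that $K$ is even, and we recover the tradeoff of \cite{KMK}. In centralized processing, one receiver collects $\min(M,N)$ symbols from each of the others, decodes, and returns their messages. Setting $D(B)=K\min(M,N)$ gives the following comparison.

\begin{corollary}
If $M+N$ divides $KM$, the least total load that achieves full DoF is
\[
(K-1)\min(M,N)\,\frac{M+N}{\max(M,N)} .
\]
The load of centralized processing is larger by the factor $2\max(M,N)/(M+N)$.
\end{corollary}

\section{Conclusions}

We found the DoF region of the generic $K$-user MIMO IC with rate-limited broadcast cooperation among the receivers. It is described by fractional cut bounds, and it is achieved by quantizing modulo aligned signals. Interaction among the receivers does not enlarge it. For symmetric channels, the same method gives the optimal tradeoff for a hub and for pairwise links under the stated conditions on $K$.

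Several problems remain open. We have not found the region for pairwise links with individually prescribed capacities, or for limited downlinks in asymmetric channels. Theorem \ref{mesh} leaves a bounded gap when $M+N$ does not divide $KM$. Finally, our achievable rates match the outer bound only to within $o(\log\rho)$.

\appendices

\section{Proof of the Outer Bound for Theorem \ref{main}}

Matrices act separately on each of the $n$ symbols of a block. The notation $O(n)$ hides constants that do not depend on $n$, on $\rho\ge2$, or on the code. For a random vector $U$ with finite second moment, let
\[
\phi(U)=I(U;U+Z),\qquad \phi(U|\Gamma)=I(U;U+Z|\Gamma),
\]
where $Z$ is standard complex Gaussian and independent of everything else. For independent $U,U'$ and a fixed matrix $A$,
\begin{equation}\label{basic}
\phi(U+U')\le\phi(U)+\phi(U'),\qquad \phi(AU)\le\phi(U)+O(n).
\end{equation}
The first inequality is the chain rule followed by data processing. The second holds because $I(U;AU+Z'|U+Z)\le h(Z'-AZ)-h(Z')$.

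We first prove the Brascamp--Lieb inequality in the form that we need. The proof uses the minimum mean-square error (MMSE) method of \cite{VG}.

\begin{lemma}\label{BL}
Fix matrices $A_l$ with $m$ columns and weights $b_l\ge0$. Let $\mu$ be the maximum of $\dim T-\sum_lb_l\dim A_lT$ over subspaces $T\subseteq\C^m$. For every random $U\in(\C^m)^n$ with finite second moment,
\[
\phi(U)\le\sum_lb_l\,\phi(A_lU)+n\mu\log\rho+\rho^{-1}\E\|U\|^2+O(n).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a Gaussian problem.} For $Q\succ0$, put $\Sigma_l=I+A_lQA_l^\dagger$ and
\[
\Psi(Q)=\log\det Q-\sum_lb_l\log\det\Sigma_l-\rho^{-1}\tr Q .
\]
This function tends to $-\infty$ at the boundary of the cone and at infinity, so it has a maximizer $Q$. Stationarity gives $Q^{-1}=\sum_lb_lA_l^\dagger\Sigma_l^{-1}A_l+\rho^{-1}I$. Hence $Q\preceq\rho I$, and the matrices $B_l=\Sigma_l^{-1/2}A_lQ^{1/2}$ satisfy
\begin{equation}\label{bal}
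B_lB_l^\dagger+\Sigma_l^{-1}=I,\qquad \sum_lb_lB_l^\dagger B_l=I-\rho^{-1}Q .
\end{equation}

\emph{Step 2: comparison with arbitrary inputs.} Let $Z_0$ and the $Z_l$ be independent standard noises, and set
\[
\tilde U=U+Z_0,\qquad W=Q^{-1/2}\tilde U,\qquad W_l=B_lW+\Sigma_l^{-1/2}Z_l .
\]
For each of these vectors, say $V\in\C^q$, write $\bar h(V)=h(V)-q\log\pi e$. The entropy--MMSE identity \cite{GSV,VG} states that
\[
\bar h(V)=\int_0^\infty\Big(\mmse(V,s)-\frac q{1+s}\Big)ds,
\]
where $\mmse(V,s)$ is the least mean-square error in estimating $V$ from $\sqrt s\,V$ plus standard noise.

Let $E(s)$ be the error covariance matrix in this problem for $W$, and let $\Delta(s)=E(s)-I/(1+s)$. By the first identity in \eqref{bal}, the noisy observation of $W_l$ can be formed from independent noisy observations of $W$ and $Z_l$ at the same $s$. Therefore
\[
\mmse(W_l,s)-\frac{\dim W_l}{1+s}\ge\tr\big(B_l^\dagger B_l\Delta(s)\big).
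\]
The second identity in \eqref{bal} now gives
\[
\bar h(W)-\sum_lb_l\bar h(W_l)\le\rho^{-1}\int_0^\infty\tr\big(Q\Delta(s)\big)ds .
\]
Let $K_W\succ0$ be the covariance of $W$. Linear estimation gives $E(s)\preceq(K_W^{-1}+sI)^{-1}$, and
\[
\int_0^\infty\Big((K_W^{-1}+sI)^{-1}-\frac I{1+s}\Big)ds=\log K_W\preceq K_W-I .
\]
So the preceding bound is at most $\rho^{-1}(\E\|\tilde U\|^2-n\tr Q)$. Undoing the changes of variables, we obtain
\[
\phi(U)-\sum_lb_l\phi(A_l\tilde U)\le n\Psi(Q)+\rho^{-1}\E\|\tilde U\|^2 .
\]
By \eqref{basic}, replacing $\tilde U$ with $U$ costs $O(n)$.

\emph{Step 3: $\Psi(Q)\le\mu\log\rho+O(1)$.} There is an $\epsilon\in(0,1]$ with the following property. For each orthonormal basis $(e_i)$ of $\C^m$, there is a basis $(e_i')$ such that, for all $j$ and $l$, the matrix $\sum_{i\le j}A_le_ie_i^\dagger A_l^\dagger$ has at least $\dim A_l\operatorname{span}(e_1',\dots,e_j')$ eigenvalues above $\epsilon$. Indeed, by continuity of eigenvalues, each orthonormal basis $(e_i')$ serves a neighborhood of itself with some $\epsilon$. Finitely many such neighborhoods cover the unitary group.

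Apply this to the eigenvectors of $Q$, in decreasing order of eigenvalue. For $1\le y\le\rho$, let $j(y)$ be the number of eigenvalues of $Q$ above $y$, and let $T_y=\operatorname{span}(e'_1,\dots,e'_{j(y)})$. Then $A_lQA_l^\dagger$ has at least $\dim A_lT_y$ eigenvalues above $\epsilon y$. It follows that
\[
\log\det Q\le\int_1^\rho\dim T_y\,\frac{dy}y,\qquad
\log\det\Sigma_l\ge\int_1^\rho\dim A_lT_y\,\frac{dy}y-O(1).
\]
The definition of $\mu$ completes the proof.
\end{proof}

Now fix a code whose error probability is so small that each Fano term is at most $n$. In this appendix, $X$ denotes the stacked codewords multiplied by $\sqrt\rho$. Thus $Y_k=H_kX+Z_k$ and $\E\|X\|^2\le Kn\rho$. The messages can be decoded from $(Y_1,\dots,Y_K)$. By \eqref{basic}, applied also conditionally on the other users' inputs,
\begin{equation}\label{rates}
n\sum_kR_k\le\phi(X)+O(n),\qquad R_k\le M_k\log\rho+O(1).
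\end{equation}

Suppose that the receivers in a set $S$ decode from $Y_S$ and some side information $\Lambda$. With fresh standard noises $Z'$ and $Z''$,
\begin{equation}\label{local}
I(X;\xi_SX+Z'\,|\,Y_S,\Lambda)\le H(X_S|Y_S,\Lambda)+h(Z''-Z_S)-h(Z'')=O(n).
\end{equation}
Here we first reveal $X_S$, and then subtract $Y_S$ from the remaining components of $\xi_SX+Z'$.

Let $\Gamma=(\Gamma_1,\Gamma_2,\dots)$ be the sequence of broadcast symbols. Define $c_k$ by
\[
nc_k\log\rho=\sum_{r:\ k\text{ sends in round }r}I(X;\Gamma_r|\Gamma^{r-1}).
\]
Then $0\le c_k\le\beta_k$ and $I(X;\Gamma)=n\sum_kc_k\log\rho$.

\begin{lemma}\label{transcript}
For every $k$,
\begin{align}
\phi(X|\Gamma)&\ge n\sum_i(R_i-c_i\log\rho)-O(n),\label{t1}\\
\phi(\pi_kX|\Gamma)&\le nR_k+O(1),\label{t2}\\
\phi(\xi_kX|\Gamma)&\le n(N_k-c_k)\log\rho+O(n).\label{t3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{t1} follows from \eqref{rates} and $\phi(X|\Gamma)\ge\phi(X)-I(X;\Gamma)$. Inequality \eqref{t2} holds because $\pi_kX$ is a function of message $k$.

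Given $X$, the observations $Y_1,\dots,Y_K$ are independent. Fixing $\Gamma^{r-1}$ restricts them to a product set, so they remain independent given $(X,\Gamma^{r-1})$. This is a standard property of interactive communication \cite{AC}. If the sender in round $r$ is not $k$, it follows that
\[
I(X;\Gamma_r|Y_k,\Gamma^{r-1})\le I(X,Y_k;\Gamma_r|\Gamma^{r-1})=I(X;\Gamma_r|\Gamma^{r-1}).
\]
If the sender is $k$, the left side is zero. Summing over the rounds gives
\[
I(X;Y_k,\Gamma)\le I(X;Y_k)+n\sum_{i\ne k}c_i\log\rho .
\]
Subtracting $I(X;\Gamma)$, we get
\[
I(X;Y_k|\Gamma)\le I(X;Y_k)-nc_k\log\rho\le n(N_k-c_k)\log\rho+O(n).
\]
Finally, \eqref{local} gives $\phi(\xi_kX|\Gamma)\le I(X;Y_k|\Gamma)+O(n)$.
\end{proof}

Apply Lemma \ref{BL} to the law of $X$ given each value of $\Gamma$, with the maps $\pi_k,\xi_k$ and the weights $\nu_k,p_k$. Average over $\Gamma$ and insert Lemma \ref{transcript}. The result is
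\[
\sum_k(1-\nu_k)R_k\le\Big(\mu(\nu,p)+\sum_kp_kN_k+\sum_k(1-p_k)c_k\Big)\log\rho+O(1).
\]
Since $(1-p_k)c_k\le(1-p_k)^+\beta_k$, this and \eqref{rates} show that the DoF region lies in $\mathcal R_o$.

It remains to show that $\mathcal R_o\subseteq\mathcal R_i$. Suppose that $d\in\mathcal R_o\setminus\mathcal R_i$. Then the compact convex set
\[
\Big\{\Big(\sum_k(d_k-c_k),\ (d_k)_k,\ (N_k-c_k)_k\Big):0\le c_k\le\beta_k\Big\}
\]
is disjoint from the polyhedron $\mathcal P+(\mathbb R_-\times\mathbb R_+^{2K})$. Some functional $at-\nu\cdot v-p\cdot w$, with $a,\nu,p\ge0$, is therefore strictly larger on the first set than on the second. We cannot have $a=0$, because the functional would be nonpositive at $c=0$ while $0\in\mathcal P$. So take $a=1$. Minimizing over $c$ then contradicts \eqref{outer}.

\section{Proof of Achievability for Theorem \ref{main}}

We begin with three algebraic lemmas. The first rewrites the channel as a fixed structure followed by generic local maps.

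\begin{lemma}\label{factor}
Suppose that $H_k=G_k^0\Xi_k$ for all $k$, and let $\F^0\subset\C$ be a finitely generated field containing the entries of all $\Xi_k$. Then there are a field embedding $\sigma:\F^0\to\C$ and matrices $G_k$, with entries jointly algebraically independent over $\sigma(\F^0)$, such that $H_k=G_k\,\sigma(\Xi_k)$ for all $k$.
\end{lemma}

\begin{proof}
Let $G_k^*$ be matrices of indeterminates over $\F^0$, and let $H_k^*=G_k^*\Xi_k$. A polynomial relation over $\Q$ among the entries of $H^*$ would specialize to one among the entries of $H$. There is therefore no such relation, and $H^*\mapsto H$ defines an isomorphism $\Q(H^*)\to\Q(H)$. Since $\C$ is algebraically closed and has infinite transcendence degree, this extends to an embedding $\sigma$ of the finitely generated field $\F^0(G^*)$ into $\C$. Take $G_k=\sigma(G_k^*)$.
\end{proof}

\begin{lemma}\label{alphabet}
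Let $g_1=1,g_2,\dots,g_s$ be elements of a field $\F\subset\C$, with repetitions allowed, and let $\delta>0$. There is a finite set $\A\subset\F$ with $0\in\A$ and $|\A|\ge2$ such that $\A^+=g_1\A+\dots+g_s\A$ satisfies $|\A^+|\le|\A|^{1+\delta}$.
\end{lemma}

\begin{proof}
The monomials in the $g_i$ of degree at most $m$ generate a free abelian group of rank $r_m$, where $1\le r_m\le(m+1)^s$. Hence $r_{m+1}\le(1+\delta/2)r_m$ for some $m$. Let $\A$ consist of the combinations of a basis of the $m$th group with coefficients in $\{0,\dots,q-1\}$. Then $|\A|=q^{r_m}$ and $|\A^+|\le(Cq)^{r_{m+1}}$, where $C$ does not depend on $q$. Take $q$ large.
\end{proof}

In the next two lemmas, $\J$ is a set of receivers. For matrices $G_k$ with $N_k$ rows and a vector $a=(a_k)_{k\in\J}$, we write $Ga=(G_ka_k)_{k\in\J}$. We call $\C^{N_k}$ the $k$th \emph{block} of $\C^{N_\J}$.

\begin{lemma}\label{rank}
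Let the entries of the $G_k$ be jointly algebraically independent over $\F$. Let $U\subseteq\C^{N_\J}$ be a subspace that contains no block. Then the $\F$-space $\mathcal N$ of vectors $a$ over $\F$ with $Ga\in U$ has dimension at most $\dim_\C U$.
\end{lemma}

\begin{proof}
Let $\mathcal N'$ be the span of $\mathcal N$ over the field $\F(G)$. It has the same dimension as $\mathcal N$, and $G\mathcal N'\subseteq U$. If this dimension exceeds $\dim_\C U$, then $Gz=0$ for some nonzero $z\in\mathcal N'$. Suppose that coordinate $j$ of $z_k$ is nonzero.

Let $\partial$ be the derivative on $\F(G)$ with respect to entry $(i,j)$ of $G_k$. It preserves $\mathcal N'$, because $\mathcal N'$ has a basis over $\F$. Hence $(\partial G)z=-G\,\partial z\in U$. The left side is a nonzero multiple of the $i$th unit vector of block $k$. As $i$ is arbitrary, $U$ contains that block, a contradiction.
\end{proof}

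We now turn these lemmas into a minimum distance bound. Fix $\delta\in(0,1)$ and finitely many \emph{types} $r$, with weights $\lambda_r\ge0$ and $\sum_r\lambda_r\le1$. Each type has the following data:
\begin{itemize}
\item a field $\F_r\subset\C$ and a finite set $\A_r^+\subset\F_r$ with at least two elements;
\item matrices $G_k^r$, $k\in\J$, with entries jointly algebraically independent over $\F_r$;
\item an $\F_r$-subspace $\Omega_r$ of vectors $a=(a_k)_{k\in\J}$ over $\F_r$.
\end{itemize}
Let $\Omega_r(S)$ be the subspace of $\Omega_r$ on which $a_k=0$ for all $k\notin S$. We use
\begin{equation}\label{layers}
L_r=\Big\lfloor\frac{(1-\delta)\lambda_r\log\rho}{\log|\A_r^+|}\Big\rfloor
\end{equation}
\emph{layers} of type $r$, and we write $r(l)$ for the type of layer $l$. The scalars $\theta_l$ are independent and uniform on the unit disk.

\begin{lemma}\label{sep}
Suppose that
\begin{equation}\label{hall}
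\sum_r\lambda_r\dim\Omega_r(S)\le N_S\qquad\text{for all }S\subseteq\J .
\end{equation}
Then, with probability tending to one as $\rho\to\infty$,
\[
\Big\|\sqrt\rho\sum_l\theta_l\,G^{r(l)}a_l\Big\|\ge\rho^{\delta/4}
\]
for every nonzero array $(a_l)$ in which $a_l\in\Omega_{r(l)}$ has all its coordinates in $\A^+_{r(l)}$.
\end{lemma}

\begin{proof}
The vectors $G^{r(l)}a_l$ come from a finite set that does not depend on $\rho$. Their span $U$ therefore takes finitely many values. By Lemma \ref{rank} for the zero subspace, $U\ne\{0\}$ for a nonzero array.

Fix $U$. Let $u=\dim U$, and let $S$ be the set of blocks contained in $U$. Put $\mathcal N_r=\{a\in\Omega_r:G^ra\in U\}$. Applying Lemma \ref{rank} to the blocks outside $S$ gives
\[
\dim\mathcal N_r\le\dim\Omega_r(S)+u-N_S .
\]
By \eqref{hall}, $\sum_r\lambda_r\dim\mathcal N_r\le u$. The space $\mathcal N_r$ projects injectively onto some $\dim\mathcal N_r$ coordinates. So it contains at most $|\A_r^+|^{\dim\mathcal N_r}$ vectors with coordinates in $\A_r^+$. By \eqref{layers}, at most $\rho^{(1-\delta)u}$ arrays have span $U$.

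For one such array, choose $u$ layers whose vectors are independent, and condition on the other $\theta_l$. The probability that the norm in the lemma is below $\rho^{\delta/4}$ is then at most $C\rho^{-(1-\delta/2)u}$. The constant is uniform, since there are finitely many possible $u$-tuples of vectors. The union bound gives $O(\rho^{-\delta/2})$.
\end{proof}

Now let $d\in\mathcal R_i$, with $(t,v,w)$ and $c$ as in \eqref{in1}--\eqref{in3}.

\emph{Types.} Write $(t,v,w)$ as the mean signature of a random subspace $T$ that takes finitely many values. By \eqref{in1}, we can choose $V_k\in\{\pi_kT,\C^{M_k}\}$ at random with $\E\dim V_k=d_k$. By \eqref{in2}, we can choose bounded random integers $n_k\ge\dim\xi_kT$ with $\E n_k=N_k-c_k$. A type is a value of $(T,(V_k),(n_k))$, and its weight is its probability. We usually omit the type from the notation.

For each type, choose matrices as follows. The matrix $\Pi$ has kernel $T$. The matrix $\Lambda_k$ has $n_k$ rows, and its restriction to $T$ has kernel $T\cap\ker\xi_k$. The columns of $\Phi_k$ form a basis of $V_k$, and $\Phi$ is the block diagonal matrix formed by the $\Phi_k$. Put $\Xi_kx=(\Lambda_kx,\Pi x)$.

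Since $\ker\Xi_k\subseteq\ker\xi_k$, both $H_k$ and $\pi_k$ factor through $\Xi_k$. Write $\pi_k=F_k\Xi_k$. Since $T\subseteq\bigoplus_kV_k$, the rank of $\Pi\Phi$ is $\sum_k\dim V_k-\dim T$.

Apply Lemma \ref{factor} to the field generated by the entries of $\Pi,\Lambda_k,\Phi_k,F_k$. Replace these matrices by their images under $\sigma$, and call the image field $\F$. Ranks and identities over $\Q$ are preserved. Hence
\begin{equation}\label{struct}
H_k=G_k\Xi_k,\qquad \pi_k=F_k\Xi_k,\qquad \E\operatorname{rank}(\Pi\Phi)=\sum_kd_k-t,
\end{equation}
where the entries of the $G_k$ are jointly algebraically independent over $\F$.

For each type, take $\A$ from Lemma \ref{alphabet}. Choose the list $g_1,\dots,g_s$ so that $\A^+$ contains every coordinate of the vectors $a_{kl}$ and $F_ka_{kl}$ in \eqref{akl} below, and of their differences. This is possible because each such coordinate is a fixed $\F$-linear combination of a fixed number of elements of $\A$, and $0\in\A$. With $\kappa=(1-\delta)/(1+\delta)$, we have
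\begin{equation}\label{eff}
L_r\log|\A_r|\ge\kappa\lambda_r\log\rho-O(1).
\end{equation}
We use Lemma \ref{sep} finitely many times below. For each large $\rho$, fix scalars $\theta_l$ for which all its conclusions hold.

\emph{Transmission.} Transmitter $k$ sends
\[
X_k=\eta\sum_l\theta_l\,x_{kl},\qquad x_{kl}\in\Phi_k\A^{\dim V_k},
\]
where $\eta=\eta_0/\log\rho$ and the constant $\eta_0$ is small enough to ensure $\|X_k\|\le1$. By \eqref{eff}, the array $(x_{kl})_l$ takes at least $\exp(\kappa d_k\log\rho-O(1))$ values. With $x_l=(x_{kl})_k$,
\[
Y_k=\sqrt\rho\,\eta\sum_l\theta_l\,G_k\Xi_kx_l+Z_k .
\]
We work on the event that $\|Z_k\|\le\log\rho$ for all $k$, whose probability tends to one. On this event $Y_k$ lies in a fixed ball $\mathcal B_k$ of radius $O(\sqrt\rho)$.

\emph{Quantization.} A receiver with $c_k=0$ is silent. For $c_k>0$, let
\[
\mathcal D_k=\Big\{\sqrt\rho\,\eta\sum_l\theta_l\,G_k(\omega_l,0):\ \omega_l\in\A^{n_k}\Big\}.
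\]
Apply Lemma \ref{sep} with $\J=\{k\}$ and $\Omega=\F^{n_k}\times\{0\}$. Condition \eqref{hall} holds because $\E n_k\le N_k$. So distinct arrays $(\omega_l)$ give points at distance at least $2$, for large $\rho$. Thus $\log|\mathcal D_k|\ge\kappa(N_k-c_k)\log\rho-O(1)$. The set $\mathcal D_k$ lies in a ball of radius $O(\sqrt\rho)$.

Choose a maximal set $\mathcal Q_k\subset\mathcal B_k$ such that the open unit neighborhoods of the sets $q+\mathcal D_k$, $q\in\mathcal Q_k$, are disjoint. Comparing volumes gives
\begin{equation}\label{qrate}
\log|\mathcal Q_k|\le N_k\log\rho-\log|\mathcal D_k|+O(1)\le\big(c_k+(1-\kappa)N_k\big)\log\rho+O(1).
\end{equation}
By maximality, for each $Y_k\in\mathcal B_k$ there are $q_k\in\mathcal Q_k$ and $D,D'\in\mathcal D_k$ with $\|q_k-(Y_k+D-D')\|\le2$. Receiver $k$ makes such a choice and broadcasts $q_k$. Let $(\omega_{kl})_l$ and $(\omega'_{kl})_l$ be the arrays that define $D$ and $D'$.

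\emph{Decoding.} Receiver $j$ takes $\J=\{j\}\cup\{k:c_k>0\}$. It uses $Y_j$ in block $j$, and $q_k$ in each other block $k$. Block $k$ of this observation is within $O(\log\rho)$ of $\sqrt\rho\,\eta\sum_l\theta_lG_ka_{kl}$, where
\begin{equation}\label{akl}
a_{kl}=(\Lambda_kx_l+\omega_{kl}-\omega'_{kl},\ \Pi x_l).
\end{equation}
In block $j$ the terms $\omega_{jl}$ and $\omega'_{jl}$ are absent.

The vector $(a_{kl})_k$ lies in the space $\Omega$ of vectors $((y_k,z))_{k\in\J}$, where $y_k\in\F^{n_k}$ and the \emph{common} component $z$ lies in the column space of $\Pi\Phi$ over $\F$. We check \eqref{hall}. If $S\ne\J$, then $z=0$ on $\Omega(S)$, and so
\[
\E\dim\Omega(S)=\sum_{k\in S}(N_k-c_k)\le N_S .
\]
If $S=\J$, then \eqref{struct} and \eqref{in3} give
\[
\E\dim\Omega=\sum_{k\in\J}(N_k-c_k)+\sum_kd_k-t\le N_\J .
\]
By Lemma \ref{sep}, distinct arrays $(a_{kl})$ give points at distance at least $\eta\rho^{\delta/4}$, which grows faster than $\log\rho$. Receiver $j$ therefore recovers every $a_{jl}=\Xi_jx_l$, and then $x_{jl}=F_ja_{jl}$.

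\emph{Rates.} We have built a discrete memoryless IC in which each receiver recovers its own input with error probability $o(1)$, whatever the other inputs are. Random outer codes with uniform inputs achieve $R_j=(\kappa d_j-o(1))\log\rho$. By \eqref{qrate}, the backhaul constraints hold for large $\rho$ if we use the scheme in any fraction of the channel uses smaller than
\[
\min_{k:\,c_k>0}\frac{c_k}{c_k+(1-\kappa)N_k}.
\]
If all $c_k$ vanish, we use every channel use. Both this fraction and $\kappa$ tend to one as $\delta\to0$. Letting $\delta$ decrease slowly enough with $\rho$ shows that $d$ is in the DoF region. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{hub}}

\subsection{Converse}

The following lemma is a dimension count of the kind used for the feasibility of linear alignment \cite{BCT}.

\begin{lemma}\label{stable}
If $KMN\ge(M+N)^2$, or if $M+N$ divides $KM$, then every subspace $T$ satisfies
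\[
\dim T\le\frac M{M+N}\sum_k\dim\xi_kT .
\]
\end{lemma}

\begin{proof}
If $|S|\ge KM/(M+N)$, then $\xi_S$ is injective. Indeed, the channel from the transmitters outside $S$ to the receivers in $S$ is generic and has at least as many rows as columns. In that case $\dim T\le\sum_{k\in S}\dim\xi_kT$. If $KM/(M+N)$ is an integer, averaging over the sets of this size proves the lemma.

Now suppose that $KMN\ge(M+N)^2$, and put $m=KM$ and $q=M+N$. The assumption is equivalent to $Kq(m-q)\ge m^2$. Suppose that $T$ violates the lemma. Then its signature satisfies $\bar w<tq/m$, where $\bar w$ is the average of the $w_k$.

Let $g$ be an $m\times m$ matrix whose entries are algebraically independent over $\Q(H)$. The $Kqm$ entries of the matrices $\xi_kg$ generate the same field as the $Kqm$ entries of $g$ and $H$. They are therefore algebraically independent.

Consider the $K$-tuples of $q\times m$ matrices that have ranks at most $w_1,\dots,w_K$ on some common subspace of dimension $t$. They form a closed variety defined over $\Q$. Its codimension is at least $\sum_k(t-w_k)(q-w_k)-t(m-t)$, by the dimensions of determinantal varieties and of the Grassmannian. It contains $(\xi_kg)_k$, as the subspace $g^{-1}T$ shows, so its codimension is zero. By convexity,
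\[
t(m-t)\ge K(t-\bar w)(q-\bar w)>Kt\Big(1-\frac qm\Big)q\Big(1-\frac tm\Big)\ge t(m-t),
\]
which is a contradiction.
\end{proof}

Let $p_k=M/(M+N)$ for all $k$. Lemma \ref{stable} says that $\mu(0,p)=0$. The downlink symbols are functions of the uplink symbols, so a hub protocol is also a broadcast protocol. Hence \eqref{outer} gives $d_\Sigma/K\le d_0+N\beta/(M+N)$.

For the downlink bound, let $\Lambda$ denote the backhaul symbols that enter a set $S$ of receivers. By \eqref{local},
\begin{equation}\label{cut}
\phi(\xi_SX)\le I(X;Y_S,\Lambda)+O(n)\le nN_S\log\rho+H(\Lambda)+O(n).
\end{equation}
Use this with $S=\{k\}$, and apply Lemma \ref{BL} without conditioning. Together with \eqref{rates}, this gives
\[
\frac{d_\Sigma}K\le\frac{M(N+\gamma)}{M+N}=d_0+\frac{M\gamma}{M+N}.
\]
The bound $d_\Sigma\le K\min(M,N)$ holds even with full cooperation.

\subsection{Achievability}

Without backhaul, $d_0$ per user is achievable. In Theorem \ref{main}, take $c=0$, give $T=\C^{KM}$ weight $N/(M+N)$, and give $T=\{0\}$ the remaining weight. We show next that $\min(M,N)$ per user is achievable with the loads $(\beta_1^*,\gamma_1^*)$ of \eqref{corner}. Time sharing between these two points gives \eqref{hubeq}.

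\emph{Case $M\le N$.} Use the scheme of Appendix B with $V_k=\C^M$ and two types. The first has $T=\C^{KM}$, $n_k=M+N$ and weight $1-M/N$. The second has $T=\{0\}$, $n_k=0$ and weight $M/N$. Then $d_k=M$ and $c_k=M^2/N$, and \eqref{in3} holds with equality.

The hub receives all the $q_k$. By the decoding argument of Appendix B, with $\J$ the set of all receivers, it recovers all the $a_{kl}$. It sends to receiver $k$ the vectors
\[
F_ka_{kl}=x_{kl}+F_k(\omega_{kl}-\omega'_{kl},0)\in(\A^+)^M .
\]
By \eqref{layers}, this costs at most $M\log\rho$. Receiver $k$ chose $\omega_{kl}$ and $\omega'_{kl}$ itself, so it recovers $x_{kl}$.

\emph{Case $M>N$.} Use one type, of weight $\lambda=N/M$. Apply Lemma \ref{factor} to $H_k=[\,0\ \ I\,]\,\xi_k$. This gives $H_k=G_k\Xi_k$ with $\Xi_kx=(\pi_kx,J_kx)$, where $J_k$ has $N$ rows and entries in a field $\F$ over which the $G_k$ are generic.

Transmit as in Appendix B with $x_{kl}\in\A^M$. Choose $\A$ so that $\A^+$ contains the coordinates of all $\Xi_kx_l$ and of their differences. Each receiver rounds $Y_k$ to the unit grid and sends it to the hub, at cost $N\log\rho+O(1)$.

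For $\Omega=\{(\Xi_kx)_k:x\in\F^{KM}\}$, we have $\lambda\dim\Omega(S)\le\lambda M|S|=N_S$. By Lemma \ref{sep}, the hub recovers every $x_l$. It sends $(J_kx_l)_l$ to receiver $k$, at cost at most $\lambda N\log\rho=(N^2/M)\log\rho$.

Receiver $k$ subtracts the contribution of these vectors from $Y_k$. It then recovers $(x_{kl})_l$ by Lemma \ref{sep}, with $\J=\{k\}$ and $\Omega=\F^M\times\{0\}$, since $\lambda M=N$. Each user obtains $\kappa N$ DoF.

In both cases, we finish with outer codes and $\delta\to0$ as in Appendix B.

\section{Proof of Theorem \ref{mesh}}

For achievability, let one receiver act as the hub. Its own uplink and downlink cost nothing. Take $\beta=MB/((K-1)(M+N))$ and $\gamma=NB/((K-1)(M+N))$. Then the total load is $(K-1)(\beta+\gamma)=B$, and \eqref{hubeq} gives $d_\Sigma\ge D(B)$.

For the converse, we average two-group bounds as in \cite{KMK}, but with groups of unequal size. Let $s^*=KM/(M+N)$ and $s=\lceil s^*\rceil$. For $|S|=s$, the map $\xi_S$ is injective, so \eqref{basic} gives $\phi(X)\le\phi(\xi_SX)+O(n)$. Combine this with \eqref{rates} and \eqref{cut}, and average over all such $S$. Each directed link enters a fraction $s(K-s)/(K(K-1))$ of these sets. Therefore
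\begin{equation}\label{avg}
d_\Sigma\le sN+\frac{s(K-s)}{K(K-1)}\,B .
\end{equation}
If $s=s^*$, then \eqref{avg} and $d_\Sigma\le K\min(M,N)$ give $d_\Sigma\le D(B)$.

In general, we may assume that $B\le(K-1)\min(M,N)(M+N)/\max(M,N)$, since otherwise $D(B)=K\min(M,N)$ and there is nothing to prove. Using $s\le s^*+1$ and $K-s\le K-s^*$ in \eqref{avg}, we obtain
\[
d_\Sigma\le D(B)+N+\frac{NB}{(K-1)(M+N)}\le D(B)+2N .
\]

\end{document}
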